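\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}

\title{The Inconsistency of Solomonoff Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Solomonoff's universal prior learns to predict every computable source. Ryabko and Hutter conjectured in 2006 that it also learns every i.i.d.\ source, computable or not. This paper disproves the conjecture. If a coin whose bias is Chaitin's number $\Omega$ is tossed repeatedly, then with probability one the forecasts of every universal mixture fail to converge, even after normalization. The biases for which this happens form a Lebesgue null set of Hausdorff dimension one. The paper also settles Ryabko and Hutter's accompanying conjectures on time-averaged prediction, and it finds the exact rate of dominance that guarantees prediction in average Kullback--Leibler divergence.
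\end{abstract}

\section{Introduction}

Since the work of \citet{Sol64}, the universal prior has served as the benchmark for ideal inductive inference. It is a Bayesian mixture of all hypotheses that a randomized computer program can express. Its main justification is a consistency theorem: if the data come from a computable distribution, its forecasts converge to the correct ones almost surely \citep{Sol78}. Yet the simplest model in statistics falls outside this theorem. The bias of a coin is a real number, and most real numbers are not computable.

There is good reason to expect that this does not matter. Laplace's rule of succession learns every coin. The rule is computable, so it is one of the hypotheses in the universal mixture, and the mixture's cumulative logarithmic loss exceeds that of the rule by at most a constant. \citet[Conjecture~14]{RH06} accordingly conjectured that the universal prior's forecasts converge to the truth almost surely under every i.i.d.\ source.\footnote{Results and conjectures from \citet{RH06} are numbered as in the arXiv report.}

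This paper shows that the conjecture is false. Take a coin that lands heads with probability $\Omega$, the halting probability of \citet{Cha75}. The main result is that, almost surely, the universal forecast of heads differs from $\Omega$ by a nonvanishing amount infinitely often. This holds for every universal mixture. It also holds after the forecasts of heads and tails have been rescaled to sum to one. Laplace's rule thus solves a learning problem that Solomonoff induction does not.

The proof has two parts. First, $\Omega$ can be approximated by a program from below, although not from above. A hypothesis can therefore withdraw its support, at chosen dates, from coins whose bias is slightly too high. Since $\Omega$ is algorithmically random, those coins carry a nonvanishing share of the posterior at infinitely many of these dates. Second, the other hypotheses in the mixture must be prevented from offsetting this withdrawal. I do so with a self-referential hypothesis that forces the mixture to avoid prescribed intervals of values. The intervals overlap, and accurate forecasts along a run of heads would push the mixture above all of them, which randomness rules out.

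I also prove two theorems on time-averaged prediction. The first confirms the other half of Ryabko and Hutter's Conjecture~14: the universal prior predicts every stationary process in average Kullback--Leibler (KL) divergence. The second answers their question of whether subexponential dominance guarantees this kind of prediction. It does not, and I give the condition that is necessary and sufficient. A short example then refutes their Conjectures~12 and~13, which concern mixing a good predictor with an arbitrary one.

The closest earlier results concern individual sequences. \citet{HM07} construct a universal semimeasure whose forecasts fail to converge on some Martin-L\"of random sequence, and \citet{LH15} show that every universal mixture has such a sequence. In these papers the source is a fair coin, and the failure has probability zero. The first part of my proof borrows their device of giving mass only to strings that lie lexicographically below a semicomputable random sequence, and applies it to the parameter rather than the data. To pass from the parameter to the data, I use the link between random parameters and random samples due to \citet{VV93} and \citet{Tak08}.

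The paper also belongs to the literature on Bayesian consistency and the merging of opinions. Absolute continuity implies merging \citep{BD62}, and a full-support prior on the bias of a coin is consistent at every bias \citep{Fre63}. Weaker conditions give convergence outside a set of dates of density zero \citep{LS96}. It is known that a consistent predictor can be spoiled by mixing it with a measure tailored for that purpose \citep[Proposition~10]{RH06}. The main result shows that, for coin tossing, this happens in every universal mixture.

\section{Setup}\label{sec:setup}

I first describe the predictor and then the criteria by which its forecasts are judged.

\subsection{The Environment}

A forecaster observes a sequence $X_1,X_2,\dots$ of symbols from a finite alphabet $\X$. I write $X_{1:n}$ for the first $n$ symbols, $X_{<n}$ for $X_{1:n-1}$, and $|x|$ for the length of a string $x\in\X^*$. Logarithms are natural.

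A \emph{semimeasure} is a function $\nu:\X^*\to[0,1]$ such that $\nu(x)\geq\sum_{a\in\X}\nu(xa)$ for all $x$. It is a \emph{measure} if equality always holds and the empty string has mass one. Its forecasts are $\nu(a|x)\equiv\nu(xa)/\nu(x)$. A real number is \emph{lower semicomputable} (l.s.c.) if some program lists the rationals below it. A function is l.s.c.\ if a single program does this for each of its values, given the argument.

\begin{definition}\label{def:mixture}
A \emph{universal mixture} is a semimeasure $\xi=\sum_i w_i\nu_i$, where $\nu_1,\nu_2,\dots$ is a list of all l.s.c.\ semimeasures, the weights are positive and sum to at most one, and the maps $(i,x)\mapsto\nu_i(x)$ and $i\mapsto w_i$ are l.s.c. Its \emph{normalization} is the measure $\bar\xi$ with forecasts
\[
\bar\xi(a|x)\equiv\frac{\xi(xa)}{\sum_{a'\in\X}\xi(xa')}.
\]
\end{definition}

A universal mixture is positive and l.s.c., and $\bar\xi\geq\xi\geq w_i\nu_i$ for all $i$.\footnote{Solomonoff's prior is often defined as the output distribution of a universal monotone machine with random input. On nonempty strings, these priors are exactly the universal mixtures \citep{WSH13}.}

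When $\X=\{0,1\}$, let $\#x$ denote the number of ones, or heads, in $x$. The law of a coin with bias $t$ and Laplace's measure are
\[
P_t(x)\equiv t^{\#x}(1-t)^{|x|-\#x},\qquad \lambda(x)\equiv\int_0^1P_t(x)\,dt.
\]
The measure $\lambda$ is computable, with $\lambda(1|x)=(\#x+1)/(|x|+2)$ and $\lambda(x)\geq P_t(x)/(|x|+1)$ for all $t$.

I write $t_1,t_2,\dots$ for the binary digits of $t\in[0,1)$, choosing the expansion with infinitely many zeros. A number is \emph{Martin-L\"of random} if it belongs to only finitely many terms of every uniformly effectively open sequence $G_1,G_2,\dots$ in which $G_k$ has Lebesgue measure at most $2^{-k}$. Along any computable increasing sequence of positions, the digits of such a number are zero with limiting frequency $1/2$. Chaitin's $\Omega$ is both Martin-L\"of random and l.s.c. See \citet{DH10} for these and the other standard facts about randomness used below.

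\subsection{Prediction}

Suppose the data are drawn from a measure $\mu$. The errors of a semimeasure $\rho$ at date $n$ are
\[
\Delta_n\equiv\sum_{a\in\X}\bigl|\mu(a|X_{<n})-\rho(a|X_{<n})\bigr|,
\qquad
d_n\equiv\sum_{a\in\X}\mu(a|X_{<n})\log\frac{\mu(a|X_{<n})}{\rho(a|X_{<n})}.
\]
Both are nonnegative. The following terminology is that of \citet{RH06}.

\begin{definition}
The semimeasure $\rho$ \emph{predicts $\mu$ in absolute distance} if $\Delta_n\to0$ with $\mu$-probability one, and \emph{in KL divergence} if $d_n\to0$ with $\mu$-probability one. Prediction in \emph{average} absolute distance and in \emph{average} KL divergence are defined in the same way using $\frac1n\sum_{i\leq n}\Delta_i$ and $\frac1n\sum_{i\leq n}d_i$.
\end{definition}

Their Conjecture~14 has two halves. The first is that $\xi$ predicts every i.i.d.\ measure in absolute distance. The second is that it predicts every stationary measure in average KL divergence.

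\section{The Inconsistency of Solomonoff Induction}\label{sec:result}

\subsection{The Main Result}

The alphabet is $\{0,1\}$ throughout this section. The leading case of the following theorem is $\theta=\Omega$ and $s_m=m$.

\begin{theorem}\label{thm:main}
Let $\xi$ be any universal mixture. Let $\theta\in(0,1)$ be Martin-L\"of random, and suppose that $\alpha\equiv\sum_m\theta_{s_m}2^{-m}$ is l.s.c.\ for some computable sequence of positive integers $s_1<s_2<\cdots$. Then, with $P_\theta$-probability one, there is an $\varepsilon>0$ such that the set
\[
\Bigl\{m:\ \bigl|\bar\xi(1|X_{1:n})-\theta\bigr|>\varepsilon\ \text{ for some } n \text{ with } 4^{s_m}\leq n<2\cdot4^{s_m}\Bigr\}
\]
has positive lower density. In particular, neither $\xi$ nor $\bar\xi$ predicts $P_\theta$ in absolute distance.
\end{theorem}

\begin{proof}
Let $n_m\equiv4^{s_m}$, and let $L_m$ be the largest integer $L$ such that $2^L$ divides $m$. Then $L_m+1\leq m\leq\sqrt{n_m}$ and $n_{m+1}\geq4n_m$. Fix the rational $\delta>0$ that Lemma~\ref{lem:mass} of the appendix associates with $\theta$. For $m\geq0$, define
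\[
V_m\equiv\Bigl\{t\in[0,1):\ \sum_{i\leq m}t_{s_i}2^{-i}<\alpha\Bigr\}.
\]
These sets decrease from $V_0=[0,1)$. Each is a finite union of dyadic intervals, which can be enumerated uniformly in $m$ because $\alpha$ is l.s.c.

Call $m$ \emph{active} if $\theta_{s_m}=0$. For active $m$, let $J_m$ be the interval of numbers whose first $s_m$ digits are $\theta_1,\dots,\theta_{s_m-1},1$. The sequence $(\theta_{s_i})_i$ contains infinitely many ones, so
\[
\sum_{i<m}\theta_{s_i}2^{-i}<\alpha\leq\sum_{i<m}\theta_{s_i}2^{-i}+2^{-m}.
\]
Thus $J_m$ has length $n_m^{-1/2}$ and satisfies
\begin{equation}\label{eq:J}
J_m\subseteq V_{m-1}\setminus V_m,\qquad J_m\subseteq\bigl[\theta,\theta+2n_m^{-1/2}\bigr].
\end{equation}

\medskip\noindent\emph{Step 1: A self-referential hypothesis.}
Given an l.s.c.\ function $h:\{0,1\}^*\to[0,\infty)$, I assign a set of biases $A(y)$ to every string $y$. If $|y|\leq n_1$, let $A(y)=V_0$. If $n_m<|y|\leq n_{m+1}$, let $x$ be the prefix of $y$ of length $n_m$, and let $A(y)=V_{m-1}$ in the following two cases:
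\begin{itemize}
\item[(a)] $y=x1^j$ with $1\leq j\leq L_m$;
\item[(b)] $y=x1^j0$ with $0\leq j\leq L_m$, and
\begin{equation}\label{eq:trigger}
h(y)+\int_{V_m}P_t(y)\,dt>(L_m-j)\frac{\delta}{2}\,\lambda(y).
\end{equation}
\end{itemize}
In all other cases, let $A(y)=V_m$. Define
\[
\nu^h(y)\equiv\int_{A(y)}P_t(y)\,dt.
\]

The set $A(y)$ can only shrink when $y$ is extended by one symbol. Indeed, the parent of a string in case (a) or (b) has the form $x1^i$ with $0\leq i\leq L_m$, and its set contains $V_{m-1}$. The parent of any other string with $n_m<|y|\leq n_{m+1}$ has a set that contains $V_m$. Since $P_t(y0)+P_t(y1)=P_t(y)$, it follows that $\nu^h$ is a semimeasure.

It is also l.s.c. The integrals over the sets $V_m$ are uniformly l.s.c. If the strict inequality \eqref{eq:trigger} holds, a program for $h$ lets us verify it in finite time, and the resulting switch from $V_m$ to $V_{m-1}$ can only raise the value. Hence a program for $\nu^h$ can be computed from a program for $h$. Lemma~\ref{lem:fixed} now gives a function $h$ and a constant $c>0$ such that
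\begin{equation}\label{eq:fixed}
\xi=c\,(h+\nu^h).
\end{equation}
Fix this $h$, and let $Z(y)\equiv\xi(y)/(c\lambda(y))$. Then $Z$ is positive, and the semimeasure inequality for $\xi$ reads
\begin{equation}\label{eq:super}
Z(y)\geq\lambda(0|y)Z(y0)+\lambda(1|y)Z(y1).
\end{equation}

\medskip\noindent\emph{Step 2: Values that the mixture cannot take.}
Call a string $x$ of length $n_m$ \emph{typical} if $|\#x-\theta n_m|\leq2\sqrt{n_m}$. Let $m$ be active and large, let $x$ be typical, and write $L=L_m$. For $0\leq j\leq L$, define
\[
z_j\equiv Z(x1^j0),\qquad \tau_j\equiv(L-j)\frac\delta2 .
\]
I claim that
\begin{equation}\label{eq:gap}
z_j>\tau_j\quad\Longrightarrow\quad z_j>\tau_j+\delta .
\end{equation}
Let $y=x1^j0$. If \eqref{eq:trigger} fails, then $A(y)=V_m$, and \eqref{eq:fixed} gives $z_j\leq\tau_j$. If \eqref{eq:trigger} holds, then $A(y)=V_{m-1}$, and \eqref{eq:J} and \eqref{eq:fixed} give
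\[
z_j>\tau_j+\frac{1}{\lambda(y)}\int_{J_m}P_t(y)\,dt\geq\tau_j+\delta .
\]
The last inequality is Lemma~\ref{lem:mass}, which applies because $y$ extends a typical string by at most $\sqrt{n_m}$ symbols. This proves \eqref{eq:gap}.

\medskip\noindent\emph{Step 3: Accurate forecasts force $Z$ to be large.}
Fix $L\geq0$, and let $\kappa\equiv\sqrt{(L+2)/(L+1)}$. Choose $\varepsilon_L\in(0,\min\{\theta,1-\theta\})$ so small that the odds $p/(1-p)$ of any two numbers within $\varepsilon_L$ of $\theta$ differ by a factor of at most $\kappa$. I show that, for every sufficiently large active $m$ with $L_m=L$ and every typical $x$ of length $n_m$,
\begin{equation}\label{eq:climb}
\max_{0\leq j\leq L}\bigl|\bar\xi(1|x1^j)-\theta\bigr|\leq\varepsilon_L
\quad\Longrightarrow\quad Z(x)>(L+1)\frac\delta2 .
\end{equation}

Suppose the premise holds, and let $y=x1^j$ with $0\leq j\leq L$. For large $m$, Laplace's forecast $\lambda(1|y)$ is also within $\varepsilon_L$ of $\theta$. Therefore,
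\[
\frac{Z(y1)}{Z(y0)}=\frac{\bar\xi(1|y)/\bar\xi(0|y)}{\lambda(1|y)/\lambda(0|y)}\in[\kappa^{-1},\kappa].
\]
Combining this with \eqref{eq:super} yields
\begin{equation}\label{eq:chain}
Z(x1^j)\geq\frac{z_j}{\kappa}\quad(0\leq j\leq L),
\qquad
z_{j-1}\geq\frac{Z(x1^j)}{\kappa}\geq\frac{z_j}{\kappa^2}\quad(1\leq j\leq L).
\end{equation}
I now show by downward induction that $z_j>\tau_j+\delta$ for all $j$. For $j=L$, this follows from \eqref{eq:gap}, since $z_L>0=\tau_L$. If it holds for some $j\geq1$, then by \eqref{eq:chain},
\[
z_{j-1}>\frac{L+1}{L+2}\,(L-j+2)\frac\delta2\geq(L-j+1)\frac\delta2=\tau_{j-1},
\]
and \eqref{eq:gap} gives $z_{j-1}>\tau_{j-1}+\delta$. Hence $z_0>(L+2)\delta/2$. One more use of \eqref{eq:chain} gives $Z(x)\geq z_0/\kappa>(L+1)\delta/2$, which proves \eqref{eq:climb}.

\medskip\noindent\emph{Step 4: The errors occur on the realized path.}
Let $M_L$ be the set of active $m$ with $L_m=L$. The integers with $L_m=L$ form an arithmetic progression of density $2^{-L-1}$. Since $\theta$ is Martin-L\"of random, $M_L$ has density $2^{-L-2}$. By Lemmas~\ref{lem:bounded} and~\ref{lem:frequency}, the following hold with $P_\theta$-probability one:
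\begin{itemize}
\item[(i)] $C\equiv\sup_nZ(X_{1:n})$ is finite;
\item[(ii)] for every $L$, the set of $m\in M_L$ such that $X_{1:n_m}$ is typical and is followed by $L$ heads has positive lower density.
\end{itemize}
Fix a path with these properties, and choose $L$ with $(L+1)\delta/2\geq C$. For every large $m$ in the set in (ii), the conclusion of \eqref{eq:climb} fails at $x=X_{1:n_m}$. Hence $|\bar\xi(1|x1^j)-\theta|>\varepsilon_L$ for some $j\leq L$. Since $x1^j=X_{1:n_m+j}$ and $j<n_m$, this proves the first assertion with $\varepsilon=\varepsilon_L$.

Finally, on any path where $\xi(1|X_{1:n})\to\theta$ and $\xi(0|X_{1:n})\to1-\theta$, the normalized forecast also tends to $\theta$. Such paths therefore have probability zero.
\end{proof}

The intervals in Step~2 are what allow the argument to survive normalization. A hypothesis that simply favors heads at some date could be balanced by others that favor tails. The hypothesis $\nu^h$ instead waits until the mass on tails passes a threshold and only then adds mass of its own. Accurate forecasts require the mass on heads to match the new total. This carries the mixture over the next threshold, one toss earlier in the run, and the process repeats.

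\subsection{Special Cases}

Two corollaries describe the extent of the failure. The first counts the errors. Let
\[
N_\varepsilon(n)\equiv\bigl|\{i\leq n:\ |\bar\xi(1|X_{<i})-\theta|>\varepsilon\}\bigr|.
\]

\begin{corollary}\label{cor:count}
Let $\xi$ be a universal mixture. For every $\theta\in[0,1]$, with $P_\theta$-probability one,
\[
\limsup_{n\to\infty}\frac{N_\varepsilon(n)}{\log n}\leq\frac1{\varepsilon^2}\quad\text{for all }\varepsilon>0 .
\]
If $\theta=\Omega$, then with probability one $\liminf_nN_\varepsilon(n)/\log n>0$ for some $\varepsilon>0$, and the sequence $\bar\xi(1|X_{1:n})$ has no limit.
\end{corollary}

\begin{proof}
For some $w>0$, we have $\bar\xi(x)\geq w\lambda(x)\geq wP_\theta(x)/(|x|+1)$. Lemma~\ref{lem:losses}(a) then gives
\[
\sum_{i\leq n}\bigl(\bar\xi(1|X_{<i})-\theta\bigr)^2\leq\log n+O(1)
\]
almost surely. This proves the upper bound and shows that $\theta$ is the only possible limit. The remaining claims follow from Theorem~\ref{thm:main} with $s_m=m$.
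\end{proof}

The coin with bias $\Omega$ thus produces large errors at the highest rate possible, up to a constant factor. The second corollary shows that there are many other coins on which the forecasts fail.

\begin{corollary}\label{cor:size}
In every subinterval of $[0,1]$ of positive length, the biases that satisfy the hypotheses of Theorem~\ref{thm:main} form a set of Hausdorff dimension one. On the other hand, $\xi$ and $\bar\xi$ predict $P_\theta$ in absolute distance for Lebesgue-almost every $\theta$.
\end{corollary}

\begin{proof}
Fix the first $k$ digits of $\theta$ so that it lies in the given interval. Place the digits of $\Omega$ at the positions $s_m=k+m^2$, and fill the other positions with independent fair bits. Van Lambalgen's theorem states that a computable interleaving of a Martin-L\"of random sequence with a sequence that is Martin-L\"of random relative to it is again Martin-L\"of random. So $\theta$ almost surely satisfies the hypotheses. Its law gives mass at most $2^{-n+k+\sqrt n}$ to every dyadic interval of length $2^{-n}$. By the mass distribution principle, every set of full measure under this law has Hausdorff dimension one.

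For the second claim, apply Lemma~\ref{lem:losses}(a) with $\mu=\lambda$. Since $\bar\xi\geq\xi\geq w\lambda$, the forecasts of $\xi$ and $\bar\xi$ approach those of $\lambda$ with $\lambda$-probability one. They therefore do so with $P_\theta$-probability one for almost every $\theta$. Laplace's forecast of heads tends to $\theta$ by the law of large numbers.
\end{proof}

\section{Discussion}

I next explain what the main result depends on and which guarantees survive when errors are averaged over time.

\subsection{Assumptions}

The proof uses two properties of the bias. Semicomputability lets a hypothesis locate $\theta$ from one side. Randomness ensures that the mixture never gains more than a bounded factor over Laplace's measure, so that this hypothesis is never drowned out. Randomness cannot be dropped, since computable biases are learned. The semicomputability condition cannot be dropped either, by Corollary~\ref{cor:size}.

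It also uses two properties of the predictor. Lemma~\ref{lem:bounded} requires $\xi$ to be l.s.c., and equation \eqref{eq:fixed} requires every l.s.c.\ semimeasure to enter $\xi$ as a summand. Solomonoff's prior has both properties for every choice of universal machine. The theorem makes no claim about mixtures with arbitrary, non-semicomputable weights, or about semimeasures that dominate all l.s.c.\ semimeasures without being mixtures of them.

The size $\varepsilon$ of the recurring error may depend on the mixture and on the realized path. The theorem does not give a uniform lower bound on it.

\subsection{Alternative Notions of Prediction}

The errors counted in Corollary~\ref{cor:count} are sparse, so they leave room for prediction on average. The next theorem proves the second half of Ryabko and Hutter's Conjecture~14. They had obtained the corresponding statement in expectation. The alphabet is now any finite set.

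\begin{theorem}\label{thm:stationary}
Every universal mixture, and its normalization, predicts every stationary measure in average KL divergence.
\end{theorem}

\begin{proof}
Normalization can only lower $d_n$, so it suffices to consider $\xi$. I first recall why every stationary $\mu$ satisfies
\begin{equation}\label{eq:code}
\limsup_{n\to\infty}\frac1n\log\frac{\mu(X_{1:n})}{\xi(X_{1:n})}\leq0\qquad\mu\text{-almost surely}.
\end{equation}
The argument is the standard one from universal coding \citep{Rya88}. For each $k$, applying Laplace's rule separately after each context of length $k$ defines a computable measure. This measure dominates every Markov measure of order $k$ up to a factor polynomial in $n$, and hence so does $\xi$. If $\mu$ is ergodic, the ergodic theorem then bounds $\limsup_n-\frac1n\log\xi(X_{1:n})$ by the conditional entropy $H(X_{k+1}|X_{1:k})$. As $k$ grows, this bound tends to the entropy rate, which equals $\lim_n-\frac1n\log\mu(X_{1:n})$ by the Shannon--McMillan--Breiman theorem. This gives \eqref{eq:code} for ergodic $\mu$. For general $\mu$, let $\mu'$ be an ergodic component. Under $\mu'$, the ratio $\mu(X_{1:n})/\mu'(X_{1:n})$ is a nonnegative supermartingale and so is almost surely bounded. The inequality in \eqref{eq:code} therefore holds almost surely under each component, and hence under $\mu$.

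I next show that $\xi$ never gives a very small forecast to any symbol. Let $\xi^{(n)}$ be the semimeasure that agrees with $\xi$ on strings of length at most $n$ and has uniform forecasts thereafter. The sum $\sum_{n\geq0}\xi^{(n)}/((n+1)(n+2))$ is an l.s.c.\ semimeasure, so $\xi$ dominates a positive multiple of it. Keeping only the term $n=|x|$ gives a constant $c\in(0,1)$ such that
\[
\xi(a|x)\geq\frac{c}{(|x|+2)^2}\qquad\text{for all }x\text{ and }a .
\]
Now apply Lemma~\ref{lem:losses}(b) with $B=\log((n+1)^2/c)$ and $u=2\log n$. By the Borel--Cantelli lemma, almost surely,
\[
\sum_{i\leq n}d_i\leq2\log\frac{\mu(X_{1:n})}{\xi(X_{1:n})}+O(\log^2n).
\]
Dividing by $n$ and using \eqref{eq:code} completes the proof.
\end{proof}

A general predictor need not have such a lower bound on its forecasts. \citet{RH06} study pairs of measures that satisfy the dominance condition
\begin{equation}\label{eq:dominance}
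\rho(x)\geq e^{-b_n}\mu(x)\qquad\text{for all }n\geq1\text{ and }x\in\X^n .
\end{equation}
Their Theorem~6 shows that $\rho$ predicts $\mu$ in average KL divergence if $\sum_nb_n^2/n^2<\infty$, and they ask whether $b_n=o(n)$ is enough. For average absolute distance it is. This is essentially due to \citet{LS96} and also follows from Lemma~\ref{lem:losses}(a). For average KL divergence, the following theorem gives the exact condition.

\begin{theorem}\label{thm:dominance}
Let $|\X|\geq2$, and let $(b_n)$ be positive and nondecreasing. Then A and B below are equivalent.
\begin{itemize}
\item[A.] Whenever measures $\mu$ and $\rho$ satisfy \eqref{eq:dominance}, $\rho$ predicts $\mu$ in average KL divergence.
\item[B.] For every $\varepsilon>0$, $\ \sum_{k\geq0}\exp(-\varepsilon2^k/b_{2^k})<\infty$.
\end{itemize}
In particular, $b_n=o(n/\log\log n)$ is sufficient, while $b_n\sim n/\log\log n$ is not.
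\end{theorem}

\begin{proof}
Assume B. The terms of the series tend to zero, so $b_{2^k}/2^k\to0$. For an integer $C\geq0$, let $E_C$ be the event that $\rho(X_{1:n})\leq e^C\mu(X_{1:n})$ for all $n$. Since $\rho(X_{1:n})/\mu(X_{1:n})$ is a nonnegative supermartingale, almost every path lies in some $E_C$. On $E_C$, condition \eqref{eq:dominance} gives
\[
\mu(a|X_{<i})\leq e^{b_n+C}\rho(a|X_{<i})\qquad\text{for all }a\text{ and all }i\leq n.
\]
Lemma~\ref{lem:losses}(b) therefore implies that, for every $\varepsilon>0$,
\[
\mu\Bigl(E_C\cap\Bigl\{\sum_{i\leq n}d_i\geq2b_n+2\varepsilon n\Bigr\}\Bigr)\leq\exp\Bigl(-\frac{\varepsilon n}{b_n+C+2}\Bigr).
\]
Because $b_n\geq b_1>0$, the denominator is at most a constant multiple of $b_n$. These probabilities are thus summable along $n=2^k$. By the Borel--Cantelli lemma, $2^{-k}\sum_{i\leq2^k}d_i\to0$ almost surely. Since each $d_i$ is nonnegative, A follows.

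Conversely, suppose the series in B diverges for some $\varepsilon>0$. Let $\beta_0\equiv b_1$ and $\beta_k\equiv b_{2^k}-b_{2^{k-1}}$ for $k\geq1$. Define
\[
r_k\equiv\frac{b_{2^k}}{2^k},\qquad q_k\equiv\frac{\beta_k}{2^k},\qquad \gamma_k\equiv\exp\Bigl(-\frac{\varepsilon}{4q_k}\Bigr),
\]
with $\gamma_k=0$ if $q_k=0$. Note that $r_k=\sum_{j\leq k}2^{j-k}q_j$ and $\sum_{i\geq0}(i+1)2^{-i}=4$. So for every $k$ there is a $j\leq k$ with $q_j\geq(k-j+1)r_k/4$, and then $e^{-\varepsilon/r_k}\leq\gamma_j^{k-j+1}$. Summing over $k$ gives
\[
\infty=\sum_ke^{-\varepsilon/r_k}\leq\sum_j\frac{\gamma_j}{1-\gamma_j},
\]
which implies $\sum_k\gamma_k=\infty$. The indices with $\beta_k<4$ contribute a finite amount to this sum. Hence $\sum_{k\in K}\gamma_k=\infty$, where $K\equiv\{k:\beta_k\geq4\}$.

I construct $\mu$ and $\rho$ using only two symbols, $0$ and $1$. Let block $k$ consist of the dates in $(2^k,2^{k+1}]$. Let $\eta\equiv\min\{\varepsilon/8,1\}$, and set $p_k=\eta/\beta_k$ for $k\in K$ and $p_k=0$ otherwise. Under both measures, $X_1=0$. Under $\mu$, the symbols are independent, and each symbol in block $k$ equals $1$ with probability $p_k$. In block $k$, the measure $\rho$ gives the symbol $1$ probability $p_ke^{-\beta_k}$ until a $1$ occurs in that block, and probability $p_k$ afterwards. Block $k$ lowers $\rho/\mu$ by a factor of at most $e^{\beta_k}$. Since $\sum_{j\leq k}\beta_j=b_{2^k}$, condition \eqref{eq:dominance} holds.

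For $k\in K$ we have $p_k\leq1/4$, so block $k$ contains no $1$ with probability
\[
(1-p_k)^{2^k}\geq\exp(-2\eta/q_k)\geq\gamma_k .
\]
The blocks are independent, so almost surely this happens for infinitely many $k\in K$. At every date $i$ in such a block,
\[
d_i\geq p_k\beta_k+(1-p_k)\log(1-p_k)\geq\eta-p_k\geq\frac{3\eta}{4}.
\]
Thus $\limsup_n\frac1n\sum_{i\leq n}d_i\geq3\eta/8$ almost surely, and A fails.
\end{proof}

\citet{RH06} also propose that mixing a good predictor $\rho$ with an arbitrary measure $\chi$ can spoil it only at sparse dates. Their Conjecture~12 states that if $\rho$ predicts $\mu$ in absolute distance, then $\frac12(\rho+\chi)$ does so in average absolute distance. Their Conjecture~13 states that prediction in average KL divergence passes from $\rho$ to $\frac12(\rho+\chi)$. One example refutes both.

\begin{example}
Let $p_n\equiv1/((n+2)\log(n+2))$. Let $\mu$, $\rho$, and $\chi$ be the laws of independent bits under which $X_n=1$ with probability $p_n$, $p_ne^{-2n}$, and $1/2$, respectively. The errors of $\rho$ satisfy $\Delta_n\leq2p_n$ and $d_n\leq2np_n$. Both bounds tend to zero, so $\rho$ predicts $\mu$ in all four senses.

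Since $\sum_np_n=\infty$, with $\mu$-probability one $X_n=1$ for infinitely many $n$. For such an $n$ and $n\leq i<2n$,
\[
\frac{\rho(X_{1:i})}{\chi(X_{1:i})}\leq\Bigl(\frac4{e^2}\Bigr)^n .
\]
At all dates from $n+1$ to $2n$, the measure $\frac12(\rho+\chi)$ therefore gives the symbol $1$ probability $1/2-o(1)$, while its true probability is $o(1)$. The average absolute error of $\frac12(\rho+\chi)$ up to date $2n$ is then at least $1/2-o(1)$. By Pinsker's inequality, its average KL divergence does not tend to zero either.
\end{example}

\appendix
\section*{Technical Appendix}

\begin{lemma}\label{lem:fixed}
Let $\xi$ be a universal mixture. Suppose that every l.s.c.\ function $h:\X^*\to[0,\infty)$ is assigned an l.s.c.\ semimeasure $\nu^h$, and that a program for $\nu^h$ can be computed from a program for $h$. Then $\xi=c(h+\nu^h)$ for some such $h$ and some $c>0$.
\end{lemma}

\begin{proof}
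Let $\sigma_1,\sigma_2,\dots$ be the standard uniformly l.s.c.\ list of semimeasures. In this list, $\sigma_k$ equals the function approximated from below by program $k$ whenever that function is a semimeasure \citep{ZL70}. The sum $\sigma\equiv\sum_k2^{-k}\sigma_k$ is an l.s.c.\ semimeasure, so it equals some $\nu_i$ in Definition~\ref{def:mixture}. Fix a rational $r\in(0,w_i)$, and let
\[
c_k\equiv r2^{-k},\qquad
h_k\equiv\frac1{c_k}\Bigl((w_i-r)\nu_i+\sum_{j\neq i}w_j\nu_j+r\sum_{l\neq k}2^{-l}\sigma_l\Bigr).
\]
The functions $h_k$ are nonnegative and uniformly l.s.c., and $\xi=c_k(h_k+\sigma_k)$ for every $k$. A program for $\nu^{h_k}$ can be computed from $k$. By Kleene's recursion theorem, there is a $k$ such that program $k$ itself approximates $\nu^{h_k}$. This function is a semimeasure, so $\sigma_k=\nu^{h_k}$. Take $h=h_k$ and $c=c_k$.
\end{proof}

\begin{lemma}\label{lem:mass}
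For every $\theta\in(0,1)$, there is a rational $\delta>0$ such that the following holds for all large $n$. If $n\leq|y|\leq2n$ and $\bigl|\#y-\theta|y|\bigr|\leq3\sqrt n$, and if $J\subseteq[\theta,\theta+2n^{-1/2}]$ is an interval of length $n^{-1/2}$, then $\int_JP_t(y)\,dt\geq\delta\lambda(y)$.
\end{lemma}

\begin{proof}
Let $N=|y|$ and $p=\#y/N$. Then $P_t(y)=P_p(y)e^{-ND(p\|t)}$, where the binary KL divergence satisfies
\[
2(p-t)^2\leq D(p\|t)\leq\frac{(p-t)^2}{t(1-t)}.
\]
The lower bound gives $\lambda(y)\leq P_p(y)\sqrt{\pi/(2N)}\leq2n^{-1/2}P_p(y)$. For $t\in J$ and large $n$, we have $|p-t|\leq5n^{-1/2}$ and $t(1-t)\geq\theta(1-\theta)/2$. The upper bound then gives $ND(p\|t)\leq R\equiv100/(\theta(1-\theta))$. Hence $\int_JP_t(y)\,dt\geq n^{-1/2}e^{-R}P_p(y)$, and any positive rational $\delta\leq e^{-R}/2$ works.
\end{proof}

The next lemma is a form of the relation between random parameters and random samples in \citet{VV93} and \citet{Tak08}.

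\begin{lemma}\label{lem:bounded}
If $\theta$ is Martin-L\"of random and $\xi$ is an l.s.c.\ semimeasure, then $\sup_n\xi(X_{1:n})/\lambda(X_{1:n})<\infty$ with $P_\theta$-probability one.
\end{lemma}

\begin{proof}
Let $U_k$ be the set of infinite sequences that have a prefix $x$ with $\xi(x)>4^k\lambda(x)$. These sets are uniformly effectively open. Summing over the minimal such prefixes gives $\lambda(U_k)\leq4^{-k}$. The function $t\mapsto P_t(U_k)$ is the supremum of an effectively listed sequence of polynomials with rational coefficients. So the sets $G_k\equiv\{t:P_t(U_k)>2^{-k}\}$ are uniformly effectively open in $[0,1]$. Since $\int_0^1P_t(U_k)\,dt=\lambda(U_k)$, Markov's inequality shows that $G_k$ has Lebesgue measure at most $2^{-k}$. Hence $\theta\notin G_k$ for all large $k$, and $P_\theta(\bigcap_kU_k)=0$.
\end{proof}

\begin{lemma}\label{lem:frequency}
In the notation of the proof of Theorem~\ref{thm:main}, fix $L\geq0$. With $P_\theta$-probability one, the set of $m\in M_L$ such that $X_{1:n_m}$ is typical and is followed by $L$ heads has positive lower density.
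\end{lemma}

\begin{proof}
Let $\varphi:\mathbb{R}\to[0,1]$ be $1$-Lipschitz, equal to one on $[-1,1]$, and equal to zero outside $[-2,2]$. For $m\in M_L$, define
\[
Y_m\equiv n_m^{-1/2}\sum_{i\leq n_m}(X_i-\theta),\qquad
W_m\equiv\varphi(Y_m)\prod_{j=1}^LX_{n_m+j}.
\]
Then $W_m$ is at most the indicator of the event in the statement. Since $Y_m$ has variance at most $1/4$, Chebyshev's inequality gives $\E W_m\geq\frac34\theta^L$.

Let $l<m$ belong to $M_L$. The variable $W_l$ depends only on the first $2n_l$ tosses. Define $Y_m'$ and $W_m'$ by deleting these tosses from the sum in $Y_m$. Then $W_m'$ is independent of $W_l$, so
\[
|\operatorname{Cov}(W_l,W_m)|\leq\E|W_m-W_m'|\leq\E|Y_m-Y_m'|\leq\sqrt{\frac{n_l}{2n_m}}\leq2^{l-m}.
\]
It follows that $S_k\equiv\sum_{m\in M_L,\,m\leq k}(W_m-\E W_m)$ has variance at most $3k$. By Chebyshev's inequality and the Borel--Cantelli lemma, $S_k/k\to0$ almost surely along the perfect squares. The summands are bounded, so the same holds along all integers. The claim follows because $M_L$ has positive density.
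\end{proof}

The last lemma collects two supermartingale bounds. Part (a) is the standard Hellinger bound.

\begin{lemma}\label{lem:losses}
Let $\mu$ be a measure, and let $\rho$ be a semimeasure that is positive wherever $\mu$ is. Let $\ell_n\equiv\log(\mu(X_{1:n})/\rho(X_{1:n}))$.
\begin{itemize}
\item[(a)] With $\mu$-probability one, $\sup_n\bigl(\sum_{i\leq n}\Delta_i^2-4\ell_n\bigr)<\infty$.
\item[(b)] Let $B,u\geq0$, and let $F_i$ be the event that $\mu(a|X_{<i})\leq e^B\rho(a|X_{<i})$ for all $a$. Then, for every $n$,
\[
\mu\Bigl(F_1\cap\dots\cap F_n\cap\Bigl\{\sum_{i\leq n}d_i\geq2\ell_n+2(B+2)u\Bigr\}\Bigr)\leq e^{-u}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $v_i\equiv\log(\mu(X_i|X_{<i})/\rho(X_i|X_{<i}))$, and let $\E_i$ denote expectation under $\mu$ given $X_{<i}$. Then $\sum_{i\leq n}v_i\leq\ell_n$, $\E_iv_i=d_i$, and $\E_ie^{-v_i}\leq1$.

For (a), let $H_i\equiv1-\E_ie^{-v_i/2}$. The forecasts of $\rho$ sum to at most one, so
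\[
H_i\geq\frac12\sum_a\Bigl(\sqrt{\mu(a|X_{<i})}-\sqrt{\rho(a|X_{<i})}\Bigr)^2\geq\frac{\Delta_i^2}{8},
\]
where the second step is the Cauchy--Schwarz inequality. Since $1-H_i\leq e^{-H_i}$, the process $\exp\sum_{i\leq n}(H_i-v_i/2)$ is a nonnegative supermartingale. It is therefore almost surely bounded, which gives (a).

For (b), let $\gamma\equiv1/(B+2)$ and $\psi(v)\equiv e^{-v}-1+v$. I claim that $\psi(\gamma v)\leq\frac\gamma2\psi(v)$ for all $v\leq B$. The function $\psi(v)/v^2=\int_0^1(1-s)e^{-sv}\,ds$ is decreasing and has limit $1/2$ at zero. For $v\leq0$, this gives $\psi(\gamma v)\leq\gamma^2\psi(v)$, and $\gamma\leq1/2$. For $0\leq v\leq B$, it gives
\[
\psi(\gamma v)\leq\frac{\gamma^2v^2}{2}\leq\frac\gamma2\cdot\frac{v^2}{2+v}\leq\frac\gamma2\,\psi(v),
\]
where the last step is the elementary inequality $(2+v)e^{-v}\geq2-v$ for $v\geq0$. This proves the claim. Since $\E_i\psi(v_i)\leq d_i$, it follows that on $F_i$,
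\[
\E_ie^{-\gamma v_i}=1-\gamma d_i+\E_i\psi(\gamma v_i)\leq1-\frac{\gamma d_i}{2}\leq e^{-\gamma d_i/2}.
\]
The event $F_i$ is determined by $X_{<i}$. Hence $\exp\bigl(\gamma\sum_{i\leq n}\mathbf{1}_{F_i}(d_i/2-v_i)\bigr)$ is a nonnegative supermartingale that starts at one. It is at least $e^u$ on the event in (b), so Markov's inequality completes the proof.
\end{proof}

\end{document}
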